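\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\SX}{\mathbb X}
\newcommand{\SK}{\mathbb K}
\newcommand{\SE}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\ka}{\kappa}
\newcommand{\dt}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ave}{Ave}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\begin{document}

\title{Summation bases and the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

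\begin{abstract}
We show that the metric approximation property does not imply the existence of a summation basis for any prescribed row-finite method, even among uniformly convex spaces. We also construct a uniformly convex space with this property and no Abel basis, hence no Ces\`aro basis of any order. In the positive direction, we obtain Ces\`aro bases from finite dimensional decompositions, and we give a space which has a Ces\`aro basis but no such decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\SX$ is an infinite dimensional Banach space, and the scalar field $\SK$ may be real or complex. To a biorthogonal system $\{\be_k,\be_k^*\}_{k=1}^\infty\subset\SX\times\SX^*$ we attach the expansions $x\sim\sum_k\be_k^*(x)\be_k$ and their partial sums $S_Nx$. Depending on how $x$ is recovered from its expansion, $\cB=\{\be_k\}_{k=1}^\infty$ is called
\begin{itemize}
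\item[a)] a \emph{Schauder basis}, if $S_Nx\to x$ for all $x\in\SX$;
\item[b)] a \emph{Ces\`aro basis}, if $F_Nx:=\frac1N\sum_{i=1}^NS_ix\to x$ for all $x\in\SX$;
\item[c)] an \emph{Abel basis}, if for all $x\in\SX$ the series $A_rx=\sum_kr^k\be_k^*(x)\be_k$ converges when $0<r<1$, and $A_rx\to x$ as $r\to1$.
\end{itemize}
Bases for the methods $(C,\alpha)$, $\alpha\geq0$, are defined likewise. All of them are Abel bases, since the proof of \cite[Theorem 55]{Ha} applies to vector valued series. More generally, call $\Lambda=(\lambda_{N,k})_{N,k\geq1}$ a \emph{summation matrix} if each row has finitely many nonzero entries and $\lim_N\lambda_{N,k}=1$ for every $k$. Then $\cB$ is
\begin{itemize}
\item[d)] a \emph{$\Lambda$-basis}, if $T_Nx:=\sum_k\lambda_{N,k}\be_k^*(x)\be_k\to x$ for all $x\in\SX$.
\end{itemize}
The model case is the trigonometric system in $L^1(\mathbb T)$ or $C(\mathbb T)$, which satisfies b) but not a). The abstract theory goes back to Gelbaum \cite{Ge}, and an account is given in \cite[Chapter III]{Si}.

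\medskip

This paper deals with the existence problem for such systems. Each of a)--d) implies the bounded approximation property, so the spaces of Enflo \cite{En} and of Figiel and Johnson \cite{FJ} have no basis of any of these kinds. The issue is whether there are further obstructions. For Schauder bases there are, since Szarek \cite{Sz} found a superreflexive space with a finite dimensional decomposition (FDD) and no Schauder basis. On the other hand, it follows from a theorem of Johnson \cite{Jo} that every complex, separable, reflexive space with the approximation property has a $\Lambda$-basis, for a matrix $\Lambda$ which depends on the space.

This leaves two questions which, as far as we know, have not been answered. Can the method in Johnson's theorem be prescribed, for instance as that of Ces\`aro or Abel? Must a space with a Ces\`aro basis have a Schauder basis? We answer both in the negative.

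\medskip

Recall that a separable space has the \emph{metric approximation property} (MAP) if the identity is a strong limit of finite rank contractions. We begin with the classical methods.

\begin{theorem}\label{thA}
For some $q\in(2,\infty)$ there is a closed subspace of $L^q[0,1]$ which has the MAP but has no Abel basis. In particular, it has no $(C,\alpha)$-basis for any $\alpha\geq0$.
\end{theorem}

The next theorem says that no other summation matrix does better.

\begin{theorem}\label{thB}
With the same $q$, for every summation matrix $\Lambda$ there is a closed subspace of $L^q[0,1]$ which has the MAP but has no $\Lambda$-basis.
\end{theorem}

The situation is different for spaces with an FDD. We say that $\SX$ \emph{contains uniformly complemented $\ell_p^N$'s} if there is $c\geq1$ such that, for every $N$, one can find operators
\begin{equation}\label{UV}
U:\ell_p^N\to\SX,\quad V:\SX\to\ell_p^N,\qquad VU=I,\quad\|U\|\leq1,\quad\|V\|\leq c.
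\end{equation}

\begin{theorem}\label{thC}
Suppose that $\SX$ has an FDD and contains uniformly complemented $\ell_p^N$'s for some $p\in[1,\infty]$. Then $\SX$ has a Ces\`aro basis.
\end{theorem}

The second hypothesis holds in every space of nontrivial type. By a theorem in the recent preprint \cite{OAI} it is in fact redundant, so that every space with an FDD has a Ces\`aro basis; see Remark \ref{remOAI}. That preprint is used nowhere else in the paper. Our last theorem shows that the converse implication is false.

\begin{theorem}\label{thD}
With $q$ as above, there is a closed subspace of $L^q[0,1]$ which has a Ces\`aro basis but has no FDD, and hence no Schauder basis.
\end{theorem}

\begin{Remark}
For separable uniformly convex spaces we thus have
\[
\text{Schauder basis}\ \Longrightarrow\ \text{FDD}\ \Longrightarrow\ \text{Ces\`aro basis}\ \Longrightarrow\ \text{MAP},
\]
and none of the arrows can be reversed, by \cite{Sz}, Theorem \ref{thD} and Theorem \ref{thA} respectively. The closest earlier result known to us is an unpublished example of Read, reported in \cite{Ca}, of a space with the commuting bounded approximation property and no FDD. By Theorem \ref{thD}, the lack of an FDD does not by itself exclude Ces\`aro bases.
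\end{Remark}

Our counterexamples come from a single family of spaces, which combines several known ideas. We compare normalized traces on consecutive blocks, as Enflo did in \cite{En}. The norms are random, in the manner of Gluskin \cite{Gl} and Szarek \cite{Sz}. The fact that such norms can make traces almost multiplicative was exploited by Mankiewicz \cite{Ma}. One of our estimates is a form of the trace argument of Gordon and Lewis \cite{GL}. The new feature is that the trace of an operator is allowed to change from one block to the next, but only at a prescribed slow rate. This is enough for the MAP, while a summation basis would force a faster change.

Section \ref{prel} contains three auxiliary lemmas. The spaces and their traces are studied in Section \ref{spaces}, and the four theorems are proved in Section \ref{proofs}. Section \ref{examples} gives two examples, one of which locates the exact point where Ces\`aro bases cease to exist in a scale of our spaces.

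\section{Preliminary results}\label{prel}

We write $|\cdot|$ for Hilbert space norms, and inner products are linear in the first variable. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Random vectors}
Fix the parameters
\[
q=400,\qquad \ka_n=2^{\sqrt n},\qquad d_n=\lceil\ka_n^{48}\rceil,\qquad N_n=d_n^8,\qquad n\geq1.
\]
Then $\ka_n$ grows faster than any power of $n$, and
\begin{equation}\label{par}
\ka_{n+1}\leq2\ka_n,\qquad\ka_{16n}=\ka_n^4,\qquad(2N_n)^{1/q}\leq2\ka_n.
\end{equation}
Let $H=\bigoplus_{n\geq0}H_n$ be an orthogonal sum of Hilbert spaces, with $H_0=\ell_2$ and $\dim H_n=d_n$ for $n\geq1$. Let $P_n$ be the orthogonal projection onto $H_n$. If $n\geq1$ and $T$ is a linear map with values in $H$ whose domain contains $H_n$, we put
\[
\tau_n(T)=\frac1{d_n}\tr\big(P_nT|_{H_n}\big)=\SE\,\ip{T\xi}{\xi},
\]
where $\xi$ is uniformly distributed on the unit sphere of $H_n$.

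We shall choose distinct unit vectors $u_{n,j}\in H_n$ and $v_{n,j}\in H_{n+1}$, for $n\geq1$ and $1\leq j\leq N_n$. Let $\cG_n$ be the set of chosen vectors which lie in $H_n$, and set
\[
H^{(n)}=H_1\oplus\dots\oplus H_{16n},\qquad\cG^{(n)}=\cG_1\cup\dots\cup\cG_{16n}.
\]
For fixed $n$, the average over $1\leq j\leq N_n$ is denoted by $\Ave_j$.

\begin{lemma}\label{random}
The vectors can be chosen so that the following hold for all sufficiently large $n$.
\begin{itemize}
\item[(R1)] $|\ip g{g'}|\leq\ka_n^{-23}$ for all distinct $g,g'\in\cG_n$.
\item[(R2)] Let $g_j=u_{n,j}$ and $l=n$, or let $g_j=v_{n,j}$ and $l=n+1$. For every Hilbert space operator $U:H_l\to H^{(n)}$,
\[
\Ave_j\Big(|\ip{Ug_j}{g_j}-\tau_l(U)|+\max_{g\in\cG^{(n)}\setminus\{g_j\}}|\ip{Ug_j}g|\Big)\leq\ka_n^{-23}\|U\|.
\]
\item[(R3)] $\Ave_j|\ip w{u_{n,j}}|\geq|w|/(2\sqrt{d_n})$ for all $w\in H_n$.
\end{itemize}
\end{lemma}

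\begin{proof}
Let $\xi$ be uniform on the unit sphere of a $d$-dimensional Hilbert space. By concentration of measure (see \cite{MS}), for $|w|\leq1$ and $\|U\|\leq1$ we have
\begin{equation}\label{conc}
\mathbb P\big(|\ip\xi w|>t\big)\leq2e^{-cdt^2},\qquad\SE\Big|\ip{U\xi}\xi-\frac{\tr U}d\Big|\leq\frac C{\sqrt d}.
\end{equation}
Comparing the second and fourth moments, we also have
\begin{equation}\label{L1}
\SE|\ip\xi w|\geq|w|/\sqrt{3d}.
\end{equation}
Take all the vectors $u_{n,j}$, $v_{n,j}$ independently and uniformly on their spheres. By the Borel--Cantelli lemma, it suffices to show that the probabilities of failure are summable in $n$. For (R1) this probability is at most $8N_n^2\exp(-c\ka_n^2)$.

For (R2), first fix $U$ with $\|U\|\leq1$. The maximum is at most $Y_j+Y_j'$, where $Y_j'$ is the maximum over $\{g_i:i>j\}$ and $Y_j$ is the maximum over the remaining vectors. Condition on the vectors which occur in $Y_j$, other than $g_j$. Then \eqref{conc} bounds the conditional expectation of $Y_j$ by
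\[
C\big(\log(\#\cG^{(n)})/d_n\big)^{1/2}\leq Cn^{1/4}\ka_n^{-24}.
\]
The same bound holds for $Y_j'$, given $\{g_i:i>j\}$, and for the expectation of the first summand in (R2). These three variables take values in $[0,2]$. We apply Azuma's inequality to each of the three sums, revealing the $g_j$ in decreasing order in the case of $Y_j'$. It follows that the left side of (R2) is at most $Cn^{1/4}\ka_n^{-24}+3/d_n$, outside an event of probability $3\exp(-cN_n/d_n^2)=3\exp(-cd_n^6)$.

The space of operators $H_l\to H^{(n)}$ has real dimension at most $Cnd_n^5$. So its unit ball has a $d_n^{-1}$-net with at most $\exp(Cnd_n^5\log d_n)$ elements. The left side of (R2) is $3$-Lipschitz in $U$, and a union bound over the net gives (R2).

Finally, for a fixed unit vector $w$, Hoeffding's inequality and \eqref{L1} give $\Ave_j|\ip w{u_{n,j}}|\geq(3d_n)^{-1/2}-d_n^{-1}$ outside an event of probability $\exp(-cd_n^6)$. A $d_n^{-1}$-net of the sphere of $H_n$ then yields (R3).
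\end{proof}

\subsection{Summation matrices}

\begin{lemma}\label{rows}
For every summation matrix $\Lambda$ there are integers $\nu_1<\nu_2<\dots$ such that, for every $\Lambda$-basis of every Banach space,
\[
\lim_j\|T_{\nu_j}T_{\nu_{j+1}}-T_{\nu_j}\|=0.
\]
\end{lemma}

\begin{proof}
Let $\nu_1=1$, and suppose that $\nu=\nu_j$ has been chosen. The operator $T_\nu T_N-T_\nu$ is the multiplier with symbol $a^N=(\lambda_{\nu,k}(\lambda_{N,k}-1))_k$. The sequences $a^N$, $N\geq1$, span a finite dimensional space, and we select a basis of it among them. Since $a^N\to0$, we can find $\nu_{j+1}>\nu$ such that the moduli of the coordinates of $a^{\nu_{j+1}}$ in this basis add up to at most $1/j$. This choice depends only on $\Lambda$. For any $\Lambda$-basis, $L=\sup_N\|T_N\|$ is finite, and $\|T_{\nu_j}T_{\nu_{j+1}}-T_{\nu_j}\|\leq L(L+1)/j$.
\end{proof}

\subsection{Complemented copies of $\ell_p^N$}

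\begin{lemma}\label{pad}
Let $\SX$ be as in Theorem \ref{thC}, and let $\Pi_n$ be the partial sum projections of its FDD. There is a constant $C$ such that, for all $n$ and $N$, one can find $m>n$ and operators $U':\ell_p^N\to\SX$, $V':\SX\to\ell_p^N$ of norm at most $C$ with
\[
V'U'=I,\qquad U'=(\Pi_m-\Pi_n)U',\qquad V'=V'(\Pi_m-\Pi_n).
\]
\end{lemma}

\begin{proof}
Take $U,V$ as in \eqref{UV} for a dimension $N'$ much larger than $N$, and let $(e_i)$ be the unit vectors. The vectors $\Pi_nUe_i$ lie in a compact set which does not depend on $N'$. So, if $N'$ is large, there are $2N$ distinct indices $a_1,b_1,\dots,a_N,b_N$ with
\[
\|\Pi_nU(e_{a_i}-e_{b_i})\|\leq1/(4cN).
\]
Define $J:\ell_p^N\to\ell_p^{N'}$ by $Je_i=e_{a_i}-e_{b_i}$, and let $J'y=(y_{a_i})_{i\leq N}$. Then $J'J=I$, $\|J\|\leq2$, $\|J'\|=1$ and $\|\Pi_nUJ\|\leq1/(4c)$. Choose $m>n$ with $\|(I-\Pi_m)UJ\|\leq1/(4c)$, and put $U'=(\Pi_m-\Pi_n)UJ$. The operator $G=J'VU'$ satisfies $\|G-I\|\leq1/2$, so we may take $V'=G^{-1}J'V(\Pi_m-\Pi_n)$.
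\end{proof}

\section{The spaces $\SX_\dt$ and their traces}\label{spaces}

Fix vectors as in Lemma \ref{random}. We call a sequence $\dt=(\dt_n)_{n\geq1}$ \emph{admissible} if
\[
n^{-2}\leq\dt_n\leq1,\qquad\lim_n\dt_n=0,\qquad\sum_n\dt_n=\infty.
\]
For such $\dt$, let $\SX_\dt$ be the space of all $x\in H$ for which
\begin{equation}\label{norm}
\|x\|^q=|x|^q+\sum_{m\geq1}\ka_m^q\sum_{i\leq N_m}\Big(|\ip x{u_{m,i}+v_{m,i}}|^q+\dt_m^q|\ip x{v_{m,i}}|^q\Big)
\end{equation}
is finite. It is isometric to a closed subspace of $H\oplus_q\ell_q$, and hence of $L^q[0,1]$. The goal of this section is the following result.

\begin{proposition}\label{traces}
The space $\SX_\dt$ has the MAP. Moreover, there is a constant $C_0$ such that, for all $n\geq1$ and all bounded operators $S,T$ on $\SX_\dt$,
\begin{align}
|\tau_n(T)|&\leq C_0\|T\|,\label{T1}\\
|\tau_n(T)|&\leq C_0\,\ka_n^{-1}\rank(T)\,\|T\|,\label{T2}\\
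|\tau_{n+1}(T)-\tau_n(T)|&\leq C_0\,\dt_n\|T\|,\label{T3}\\
|\tau_n(ST)-\tau_n(S)\tau_n(T)|&\leq C_0\,n^4\ka_n^{-1}\|S\|\,\|T\|.\label{T4}
\end{align}
\end{proposition}

\subsection{Elementary properties}
Let $D$ act on $H_0$ as a contraction, and on each $H_n$, $n\geq1$, as multiplication by a scalar $s_n$ with $|s_n|\leq1$. Then $\ip{Dx}{v_{m,i}}=s_{m+1}\ip x{v_{m,i}}$, and
\[
\ip{Dx}{u_{m,i}+v_{m,i}}=s_m\ip x{u_{m,i}+v_{m,i}}+(s_{m+1}-s_m)\ip x{v_{m,i}}.
\]
Estimating each pair of terms in \eqref{norm} separately, we obtain
\begin{equation}\label{mult}
\|D\|\leq1+\sup_{m\geq1}\frac{|s_{m+1}-s_m|}{\dt_m}.
\end{equation}
Write $\Delta_n=\sum_{m<n}\dt_m$. Let $D_k$ be given by $s_n=(1-\Delta_n/k)_+$ and by the projection onto the first $k$ coordinates of $H_0$. Since $\Delta_n\to\infty$, the rank of $D_k$ is finite. Also $\|D_k\|\leq1+1/k$, and $D_kx\to x$ by dominated convergence in \eqref{norm}. So $\SX_\dt$ has the MAP.

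By \eqref{par},
\begin{equation}\label{comp}
|x|\leq\|x\|\leq C\ka_n^2|x|,\qquad x\in H_n,\ n\geq1.
\end{equation}
In particular, if $T$ is bounded on $\SX_\dt$, then the Hilbert space norm of $T|_{H_n}:H_n\to H$ is at most $C\ka_n^2\|T\|$. We use this each time we apply (R2). If $\xi$ is uniform on the sphere of $H_n$, then \eqref{conc} gives
\begin{equation}\label{typ}
\SE\|\xi\|^q\leq1+CN_n\ka_n^qd_n^{-q/2}\leq C,
\end{equation}
which proves \eqref{T1}. For a rank one operator $T=x^*(\cdot)x$ we have
\[
|\tau_n(T)|=|x^*(P_nx)|/d_n\leq C\ka_n^2d_n^{-1}\|T\|.
\]
By Auerbach's lemma, an operator $T$ of rank $r$ is a sum of $r$ rank one operators of norm at most $\|T\|$. This proves \eqref{T2}.

Next we describe the functionals. By the Hahn--Banach theorem, each $x^*\in\SX_\dt^*$ can be written as
\begin{equation}\label{dual}
x^*(x)=\ip xh+\sum_{m,i}\ka_m\big\langle x,\;a_{m,i}(u_{m,i}+v_{m,i})+\dt_mb_{m,i}v_{m,i}\big\rangle,
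\end{equation}
where $h\in H$ and $|h|^{q'}+\sum_{m,i}(|a_{m,i}|^{q'}+|b_{m,i}|^{q'})=\|x^*\|^{q'}$, with $q'=q/(q-1)$. We collect the coefficient of each chosen vector $g$ by setting
\[
c_g=\ka_ma_{m,i}\ \text{ if }g=u_{m,i},\qquad c_g=\ka_m(a_{m,i}+\dt_mb_{m,i})\ \text{ if }g=v_{m,i}.
\]
For $m\geq1$ we then have $x^*=\ip\cdot{w_m}$ on $H_m$, where, by H\"older's inequality and \eqref{par},
\begin{equation}\label{wm}
w_m=P_mh+\sum_{g\in\cG_m}c_g\,g,\qquad\sum_{g\in\cG_m}|c_g|\leq4\ka_m^2\|x^*\|.
\end{equation}
Together with (R1), this shows that for large $m$
\begin{equation}\label{coef}
|x^*(g)-\overline{c_g}|\leq2\|x^*\|,\qquad g\in\cG_m.
\end{equation}

In view of \eqref{T1}, it is enough to prove \eqref{T3} and \eqref{T4} for large $n$ and for $\|S\|,\|T\|\leq1$. We assume this for the rest of the section, and abbreviate $u_j=u_{n,j}$ and $v_j=v_{n,j}$. No constant will depend on $n$, $S$ or $T$.

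\subsection{Proof of \eqref{T3}}
The functional $x^*=\ip{T\,\cdot\,}{u_j+v_j}$ has norm at most $1/\ka_n$. In its representation \eqref{dual} we therefore have
\[
|c_{u_j}-c_{v_j}|=\ka_n\dt_n|b_{n,j}|\leq\dt_n.
\]
So \eqref{coef} gives
\[
|\ip{T(u_j-v_j)}{u_j+v_j}|\leq\dt_n+4/\ka_n.
\]
By (R2), the average over $j$ of the inner product on the left equals $\tau_n(T)-\tau_{n+1}(T)+O(\ka_n^{-21})$. Since $1/\ka_n\leq Cn^{-2}\leq C\dt_n$, we obtain \eqref{T3}.

\subsection{Proof of \eqref{T4}}
Let $M=16n$, $R=P_1+\dots+P_M$ and $Q=I-R$. By \eqref{mult}, both $\|R\|$ and $\|Q\|$ are at most $1+M^2$. Consider the functionals $x_j^*=\ip{S\,\cdot\,}{u_j}$. Writing $u_j=(u_j+v_j)-v_j$, we see that
\[
\|x_j^*\|\leq\theta:=2n^2/\ka_n.
\]
Fix a representation \eqref{dual} of each $x_j^*$. The dependence of $h$, $c_g$ and $w_m$ on $j$ will not be displayed. We shall prove the two estimates
\begin{equation}\label{two}
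|\tau_n(SRT)-\tau_n(S)\tau_n(T)|\leq C\theta,\qquad|\tau_n(SQT)|\leq Cn^2\theta,
\end{equation}
whose sum gives \eqref{T4}.

\smallskip\noindent\emph{Step 1: the nearby blocks.}
Let $\gamma_j=\overline{c_{u_j}}$, where the coefficient is taken from the representation of $x_j^*$. Then $|\gamma_j|\leq\ka_n\theta=2n^2$, and $|\gamma_j-\ip{Su_j}{u_j}|\leq2\theta$ by \eqref{coef}. So (R2) gives
\[
\Ave_j|\gamma_j-\tau_n(S)|\leq C\theta,\qquad\Ave_j|\ip{Tu_j}{u_j}-\tau_n(T)|\leq C\ka_n^{-21}.
\]
Using also \eqref{T1}, we deduce that
\begin{equation}\label{main}
\Ave_j\gamma_j\ip{Tu_j}{u_j}=\tau_n(S)\tau_n(T)+O(\theta).
\end{equation}
By \eqref{wm},
\begin{equation}\label{near}
x_j^*(RTu_j)=\gamma_j\ip{Tu_j}{u_j}+\ip{RTu_j}h+\sum_{g\in\cG^{(n)}\setminus\{u_j\}}\overline{c_g}\,\ip{RTu_j}g.
\end{equation}
In the last sum, $\sum|c_g|\leq4M\ka_M^2\theta\leq C\ka_n^8$. So by (R2) its average over $j$ is $O(\ka_n^{-13})$.

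For the middle term, let $B=T|_{H_n}:H_n\to H$ and apply (R2) to $B^*B$. With \eqref{typ}, this gives
\[
\Ave_j|Tu_j|^2\leq\SE|T\xi|^2+C\ka_n^{-19}\leq C.
\]
Since $|h|\leq\theta$, the average of the middle term is $O(\theta)$.

Finally, by (R2) the average of the left side of \eqref{near} is $\tau_n(SRT)+O(n^2\ka_n^{-21})$. Combining these facts with \eqref{main} proves the first estimate in \eqref{two}.

\smallskip\noindent\emph{Step 2: selecting a few vectors in each distant block.}
For $m>M$, let $E_m\subset H_m$ be the range of the Hilbert space adjoint of $P_nS|_{H_m}$. This subspace does not depend on $j$, and it contains $w_m$ for every $j$. Since $\ka_m\geq\ka_n^4$, we have $\dim E_m\leq d_n\leq2\ka_m^{12}$. Denoting by $P_{E_m}$ the orthogonal projection onto $E_m$, put
\[
\cI_m=\{g\in\cG_m:\ |P_{E_m}g|>\ka_m^{-5}\}.
\]
If $\cI\subset\cI_m$ has at most $\ka_m^{23}$ elements, its Gram matrix has norm at most $2$, by (R1). Hence
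\[
\ka_m^{-10}\,\#\cI\leq\sum_{g\in\cI}|P_{E_m}g|^2\leq2\dim E_m\leq4\ka_m^{12}.
\]
Since $4\ka_m^{22}+1\leq\ka_m^{23}$, this forces $\#\cI_m\leq4\ka_m^{22}$.

We now enlarge the selection so that it consists of pairs. Set $\cI_M=\emptyset$, and define
\begin{align*}
J_m&=\{i:\ u_{m,i}\in\cI_m\text{ or }v_{m,i}\in\cI_{m+1}\},&&m\geq M,\\
\cS_m&=\{u_{m,i}:i\in J_m\}\cup\{v_{m-1,i}:i\in J_{m-1}\},&&m>M.
\end{align*}
Then $\cI_m\subset\cS_m\subset\cG_m$ and $\#\cS_m\leq C\ka_m^{22}$. By (R1), the Gram matrix of $\cS_m$ differs from the identity by at most $C/\ka_m\leq1/2$ in norm.

Let $Y$ be the linear span of the blocks $H_m$, $m>M$, and the unit vectors of $H_0$. For $x\in Y$, define $\|x\|_0$ by keeping in the double sum in \eqref{norm} only the terms with $m\geq M$ and $i\in J_m$. Clearly $\|x\|_0\leq\|x\|$. We claim that
\begin{equation}\label{small}
|x_j^*(x)|\leq C\theta\,\|x\|_0,\qquad x\in Y.
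\end{equation}
Indeed, for $m>M$ let $z_m=\sum_{g\in\cG_m\setminus\cS_m}c_g\,g$. By \eqref{wm},
\[
|z_m|^2=\ip{z_m}{w_m}-\ip{z_m}{P_mh}-\Big\langle z_m,\sum_{g\in\cS_m}c_g\,g\Big\rangle.
\]
We have $w_m\in E_m$, and $|w_m|\leq C\ka_m^2\theta$ by \eqref{comp}. No vector occurring in $z_m$ belongs to $\cI_m$, so the first term is at most $C\ka_m^4\ka_m^{-5}\theta^2$ in modulus. The last term is at most $16\ka_m^4\ka_m^{-23}\theta^2$, by (R1). Thus $|z_m|^2\leq C\theta^2/\ka_m+|z_m||P_mh|$, and therefore
\[
|z_m|^2\leq C\theta^2/\ka_m+|P_mh|^2.
\]
It follows that $z=\sum_{m>M}z_m$ belongs to $H$, and $|z|\leq C\theta$. For $x\in Y$, the terms of \eqref{dual} with $m<M$ vanish, and those with $m\geq M$ and $i\notin J_m$ add up to $\ip xz$. H\"older's inequality, applied to the remaining terms, gives \eqref{small}.

\smallskip\noindent\emph{Step 3: the norm $\|\cdot\|_0$ is unconditional.}
Let $(f_k)$ enumerate the following vectors:
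\begin{itemize}
\item $u_{m,i}+v_{m,i}$, for $m>M$ and $i\in J_m$;
\item $v_{m,i}$, for $m\geq M$ and $i\in J_m$;
\item an orthonormal basis of $H_m\cap\cS_m^\perp$, for each $m>M$;
\item the unit vectors of $H_0$.
\end{itemize}
By the estimate on the Gram matrices, $(f_k)$ is a Riesz basis of $QH$ with absolute constants. Its dual basis $(\tilde f_k)$ lies in $Y$, because each $\tilde f_k$ is either a unit vector of $H_0$ or is supported in at most two of the other blocks. Every $x\in Y$ is a finite sum $\sum_k\ip x{f_k}\tilde f_k$. Since $\ip x{u_{M,i}}=0$ on $Y$, there are weights $\omega_k\geq0$ such that
\[
\|x\|_0^q=|x|^q+\sum_k\omega_k|\ip x{f_k}|^q,\qquad x\in Y.
\]
Hence $\|\sum_k\e_k\ip x{f_k}\tilde f_k\|_0\leq C\|x\|_0$ whenever $|\e_k|=1$. With a suitable choice of the $\e_k$, \eqref{small} yields
\begin{equation}\label{unc}
\sum_k|x_j^*(\tilde f_k)|\,|\ip x{f_k}|\leq C\theta\|x\|,\qquad x\in Y.
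\end{equation}

\smallskip\noindent\emph{Step 4: the trace through the distant blocks.}
To prove the second estimate in \eqref{two}, we may replace $T$ by $D_kT/2$ and afterwards let $k\to\infty$. So we may assume that $A=QT|_{H_n}$ takes values in $Y$. Let $A^*:H\to H_n$ be its Hilbert space adjoint. Then
\[
d_n\,\tau_n(SQT)=\sum_k\ip{P_nS\tilde f_k}{A^*f_k},
\]
and the sum is finite. By (R3) and \eqref{L1},
\[
|P_nS\tilde f_k|\leq2\sqrt{d_n}\,\Ave_j|x_j^*(\tilde f_k)|,\qquad|A^*f_k|\leq2\sqrt{d_n}\;\SE|\ip{A\xi}{f_k}|.
\]
Using \eqref{unc} and \eqref{typ}, we conclude that
\[
|\tau_n(SQT)|\leq4\,\SE\Ave_j\sum_k|x_j^*(\tilde f_k)|\,|\ip{A\xi}{f_k}|\leq C\theta\,\SE\|QT\xi\|\leq Cn^2\theta.
\]
This finishes the proof of Proposition \ref{traces}.\qed

\section{Proof of the main results}\label{proofs}

Theorems \ref{thA} and \ref{thB} both rest on the next lemma. Recall that $\Delta_n=\sum_{m<n}\dt_m$.

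\begin{lemma}\label{spread}
Let $(U_j)$ be bounded operators on $\SX_\dt$ which converge strongly to the identity. Assume that one of the following holds:
\[
\text{\rm(i)}\ \ U_{j+1}^2=U_j\ \text{ for all }j,\qquad\qquad\text{\rm(ii)}\ \ \|U_jU_{j+1}-U_j\|\to0.
\]
Then there is a constant $C_1$ such that
\[
|\tau_n(U_j)|>\tfrac12\qquad\text{whenever } n\geq C_1\text{ and }j\geq C_1\Delta_n.
\]
\end{lemma}

\begin{proof}
Let $L=\sup_j\|U_j\|$, and choose $n_0\geq2$ so that
\begin{equation}\label{n0}
C_0L^2n^4\ka_n^{-1}\leq\tfrac1{100},\qquad C_0L\dt_n\leq\tfrac1{10},\qquad n\geq n_0.
\end{equation}
Since $H_{n_0}$ is finite dimensional, $\tau_{n_0}(U_j)\to1$. Choose $j_0$ so that $|\tau_{n_0}(U_j)|>\frac7{10}$ for $j\geq j_0$. In case (ii) we also require $C_0\|U_jU_{j+1}-U_j\|\leq\frac9{100}$ for $j\geq j_0$. We claim that, for $n\geq n_0$ and $j\geq j_0$,
\begin{equation}\label{boost}
|\tau_n(U_j)|>\tfrac12\quad\Longrightarrow\quad|\tau_n(U_{j+1})|>\tfrac7{10}.
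\end{equation}
Suppose that $|\tau_n(U_{j+1})|\leq\frac7{10}$. In case (i), \eqref{T4} gives $|\tau_n(U_j)|\leq\frac{49}{100}+\frac1{100}$. In case (ii), \eqref{T1} and \eqref{T4} give $|\tau_n(U_j)|\,|1-\tau_n(U_{j+1})|\leq\frac1{10}$, so that $|\tau_n(U_j)|\leq\frac13$. This proves \eqref{boost}.

Recursively, let $n_{i+1}$ be the least integer with $C_0L(\Delta_{n_{i+1}}-\Delta_{n_i})\geq\frac1{10}$. By \eqref{n0}, this quantity is at most $\frac15$. Assume that $|\tau_{n_i}(U_j)|>\frac7{10}$ for all $j\geq j_0+i$, as is the case when $i=0$. Then \eqref{T3} gives
\begin{equation}\label{ind}
|\tau_n(U_j)|>\tfrac12,\qquad n_i\leq n\leq n_{i+1},\quad j\geq j_0+i,
\end{equation}
and \eqref{boost} yields the assumption for $i+1$. So \eqref{ind} holds for all $i$. The lemma follows, since $\Delta_n\geq1$ and $i\leq10C_0L\Delta_n$ when $n\geq n_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
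Take $\dt_n=1/(n(1+\log n))$. This sequence is admissible, and $\Delta_n=O(\log\log n)$. Suppose that $\SX_\dt$ has an Abel basis. By the uniform boundedness principle, $\sup_kr^k\|\be_k\|\|\be_k^*\|<\infty$ for each $r<1$. Hence
\begin{equation}\label{nuc}
\sum_kr^k\|\be_k\|\|\be_k^*\|<\infty,\qquad0<r<1,
\end{equation}
and $A_rA_s=A_{rs}$. For $j\geq0$ let $U_j=A_{r_j}$, where $r_j=2^{-2^{-j}}$. These operators satisfy the hypotheses of Lemma \ref{spread}(i).

Apply \eqref{T2} to each term of the series for $U_0$ and use \eqref{nuc}. Together with \eqref{T4}, this gives a constant $C$ such that, with $\e_n=Cn^4/\ka_n$,
\[
|\tau_n(U_0)|\leq\e_n,\qquad|\tau_n(U_{j+1})|^2\leq|\tau_n(U_j)|+\e_n.
\]
When $\e_n\leq1$, induction on $j$ shows that $|\tau_n(U_j)|\leq2\e_n^{2^{-j}}$. With $j(n)=\lfloor\frac14\log_2n\rfloor$ we get, for large $n$,
\[
|\tau_n(U_{j(n)})|\leq2\big(Cn^42^{-\sqrt n}\big)^{n^{-1/4}}\longrightarrow0.
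\]
But $j(n)/\Delta_n\to\infty$, so this contradicts Lemma \ref{spread}.\qed

\subsection{Proof of Theorem \ref{thB}}
Let $(\nu_j)$ be given by Lemma \ref{rows}, and let $\rho_j$ be the number of nonzero entries in row $\nu_j$ of $\Lambda$. Choose integers $1=p_0<p_1<\dots$ with $\rho_j/\ka_{p_j}\to0$, and define
\[
\dt_n=\max\Big\{\frac1{n^2},\ \frac1{j(p_j-p_{j-1})}\Big\},\qquad p_{j-1}\leq n<p_j.
\]
This sequence is admissible, and $\Delta_{p_j}\leq3+\log j$.

Suppose that $\SX_\dt$ has a $\Lambda$-basis. The operators $U_j=T_{\nu_j}$ satisfy the hypotheses of Lemma \ref{spread}(ii), so $|\tau_{p_j}(U_j)|>\frac12$ for all large $j$. However, $\rank U_j\leq\rho_j$, and \eqref{T2} gives $\tau_{p_j}(U_j)\to0$. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{thC}}
The idea is to place a long copy of $\ell_p^N$ before each block, so that only a small proportion of the partial sum operators can have large norm.

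Let $\Pi_0=0$, $n_0=0$ and $n_1=1$. Given $n_k$ with $k\geq1$, apply Lemma \ref{pad} with $n=n_k$ and $N=(\rank\Pi_{n_k})^2$. Call the resulting integer $n_{k+1}$, and the resulting operators $U_k',V_k'$. Put $W_0=0$ and
\[
W_k=U_k'V_k',\qquad Z_k=\Pi_{n_k}-\Pi_{n_{k-1}}-W_{k-1},\qquad k\geq1.
\]
Then $W_1,Z_1,W_2,Z_2,\dots$ are uniformly bounded finite rank projections, and the product of any two distinct terms of this sequence is zero. Their ranges span a dense subspace. The partial sums of the sequence are uniformly bounded, because
\[
\sum_{j\leq k}(W_j+Z_j)=\Pi_{n_k}+W_k.
\]

In $W_k\SX$ we take the image under $U_k'$ of the unit vector basis. In $Z_k\SX$ we take an Auerbach basis, and we write $r_k=\rank Z_k$. List these vectors in the order $W_1,Z_1,W_2,Z_2,\dots$, and compose the coordinate functionals of each block with the corresponding projection. This gives a biorthogonal system with dense span. Its partial sum operators satisfy $\|S_i\|\leq C$ if $\be_i$ lies in some $W_k\SX$, and $\|S_i\|\leq C(1+r_k)$ if $\be_i\in Z_k\SX$.

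Given $N$, let $k$ be the largest index such that $Z_k\SX$ contains one of $\be_1,\dots,\be_N$. If there is no such index, then $\|F_N\|\leq C$. Otherwise
\[
N\geq\rank W_k=(\rank\Pi_{n_k})^2\geq\sum_{j\leq k}r_j^2,
\]
and therefore $\|F_N\|\leq C+\frac CN\sum_{j\leq k}r_j^2\leq2C$. Since $F_Nx\to x$ on the span of the $\be_i$, the system is a Ces\`aro basis.\qed

\begin{Remark}\label{remOAI}
A space of nontrivial type is $K$-convex \cite{Pi}, and a $K$-convex space contains uniformly complemented $\ell_2^N$'s \cite{FT}. A space without finite cotype contains $\ell_\infty^N$'s uniformly \cite{MP}, and these are automatically uniformly complemented. If $\SX^*$ has no finite cotype, it follows by duality and local reflexivity that $\SX$ contains uniformly complemented $\ell_1^N$'s.

The main theorem of \cite{OAI} states that a nonzero real Banach space with the approximation property is $K$-convex if and only if both the space and its dual have finite cotype. These properties depend only on the underlying real space. So that theorem implies that every space with an FDD satisfies the second hypothesis of Theorem \ref{thC}.
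\end{Remark}

\subsection{Proof of Theorem \ref{thD}}\label{pfD}
We first show that $\SX_\dt$ has no FDD, for any admissible $\dt$. Given $L$, choose $n_0$ as in \eqref{n0}, and let $P$ be a finite rank projection with $\|P\|\leq L$. For $n\geq n_0$, \eqref{T4} gives $|\tau_n(P)|\,|1-\tau_n(P)|\leq\frac1{100}$. So $\tau_n(P)$ is within $\frac1{10}$ of either $0$ or $1$. By \eqref{T3}, the same alternative occurs for all $n\geq n_0$. Since $\tau_n(P)\to0$ by \eqref{T2}, we obtain $|\tau_{n_0}(P)|\leq\frac1{10}$. Hence no sequence of such projections converges strongly to the identity.

Now let $\dt_n=n^{-1/2}$, and put $t_n=\lceil\ka_n^{56}\rceil$. Then
\[
t_n+d_n<t_{n+1},\qquad\frac{t_{n+1}-t_n}{t_n}\leq\frac C{\sqrt n},\qquad\sum_n\frac{\ka_n^2d_n}{t_n}<\infty.
\]
Let $\{\be_k:t_n<k\leq t_n+d_n\}$ be an orthonormal basis of $H_n$, for each $n\geq1$. Infinitely many indices $k$ are left, and we assign them to the unit vectors of $H_0$. With $\be_k^*=\ip\cdot{\be_k}$ we obtain a biorthogonal system with dense span in $\SX_\dt$, and
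\[
F_N\be_k=\Big(1-\frac{k-1}N\Big)_+\be_k.
\]

Let $D$ agree with $F_N$ on $H_0$, and act on $H_n$ as the scalar $s_n=(1-t_n/N)_+$. If $t_n\geq N$, then $s_n=s_{n+1}=0$ and $F_N$ vanishes on $H_n$. If $t_n<N$, then $|s_{n+1}-s_n|\leq(t_{n+1}-t_n)/t_n\leq C\dt_n$, and the Hilbert space norm of $F_N-D$ on $H_n$ is at most $d_n/t_n$. By \eqref{mult} and \eqref{comp},
\[
\|F_N\|\leq\|D\|+C\sum_n\ka_n^2d_n/t_n\leq C.
\]
So $\{\be_k\}$ is a Ces\`aro basis of $\SX_\dt$.\qed

\section{Examples}\label{examples}

\subsection{Szarek's space}
The space without a Schauder basis constructed in \cite{Sz} is superreflexive and has an FDD. By Theorem \ref{thC} and the first part of Remark \ref{remOAI}, it has a Ces\`aro basis. This is a second counterexample to the question of whether Ces\`aro bases imply Schauder bases, and it does not depend on Section \ref{spaces}.

\subsection{The scale $\dt_n=n^{-\gamma}$}
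On this scale, the obstruction in Lemma \ref{spread} and the construction in \S\ref{pfD} meet at the same exponent.

\begin{proposition}
Let $0<\gamma\leq1$ and $\dt_n=n^{-\gamma}$. Then $\SX_\dt$ has a Ces\`aro basis if and only if $\gamma\leq\frac12$.
\end{proposition}

\begin{proof}
The construction in \S\ref{pfD} only uses that $\dt_n\geq n^{-1/2}$, so it applies when $\gamma\leq\frac12$.

Conversely, suppose that $\SX_\dt$ has a Ces\`aro basis. As in \cite[\S3.3]{BBGHO}, consider the de la Vall\'ee-Poussin operators $V_N=2F_{2N}-F_N$. They converge strongly to the identity. Moreover, $V_N$ is a multiplier whose symbol equals $1$ for $k\leq N$ and $0$ for $k>2N$. Thus $U_j=V_{2^j}$ satisfies $U_jU_{j+1}=U_j$ and $\rank U_j\leq2^{j+1}$. For $j(n)=\lfloor\sqrt n/2\rfloor$, \eqref{T2} gives $\tau_n(U_{j(n)})\to0$. By Lemma \ref{spread}, $j(n)<C_1\Delta_n$ for all large $n$, which forces $\gamma\leq\frac12$.
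\end{proof}

\begin{Remark}
We do not know whether every space with an Abel basis has a Ces\`aro basis. The spaces above with $\frac12<\gamma<1$ are natural test cases.
\end{Remark}

\end{document}
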